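\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Vf}{V_{\rm fix}}

\title{The Efficiency Bound for Data Collection in\\ Randomized Control Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how precisely an average treatment effect can be estimated on a given budget when every covariate and every outcome has a price. Questionnaires may differ across units, branch on earlier answers, and be revised in the light of the data. The best attainable variance is the value of a convex program whose dual constraint is one optimal stopping problem. No design and estimator improve on it in the local minimax sense. A single two-stage procedure attains it at every distribution with finite fourth outcome moments, without pre-experimental data or smoothness assumptions. The criterion of Carneiro, Lee and Wilhelm (2016) is the largest value of the bound given the second moments, and is exact for normal data. Otherwise it can exceed the bound by the full price ratio of the long and the short questionnaire. In convex models with finitely supported data, the same dual program gives the minimax risk within a factor of 60, at every budget and for any number of covariates.
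\end{abstract}

\section{Introduction}

A researcher who plans a randomized control trial (RCT) has a budget and a list of things she could measure. Money spent on covariates is not available for additional participants, and either use can sharpen the estimate of the treatment effect. Carneiro, Lee and Wilhelm (2016), henceforth CLW, turned this trade-off into an optimization problem. They choose a sample size and one set of covariates, collected from everyone, to minimize the variance of a linear regression estimator. They evaluate that variance on pre-experimental data.

This leaves open how much precision the budget can buy. The researcher could give a long questionnaire to a few units and a short one to the rest. She could let answers determine the next question, the treatment, or whether to follow the unit up. She could return to earlier units, redesign the survey as data arrive, and use any estimator. The efficiency bounds for adaptive experiments in Hahn, Hirano and Karlan (2011) and Armstrong (2022) take the observed covariates as given, and so do not settle the question.

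We solve the problem with all of these choices available. There is a number $V(P)$, depending on the prices and the population distribution $P$, such that the best variance with budget $B$ is $V(P)/B$. This is exact at every budget for unbiased estimators. It holds asymptotically for all estimators, and it also determines the power envelope for tests. One procedure attains the bound without knowing anything about $P$.

The main difficulty is that the information matrix of an adaptive survey need not converge. Even for a fixed mixture of questionnaires, the efficient estimator generally has no closed form. We avoid both objects by showing that one perturbation of $P$ can be made hard to detect for all designs at once. Whether a given perturbation has this property is decided by backward induction on the interview of a single unit.

The bound explains when the design of CLW is the right one. Under their homoskedasticity condition and normality, no adaptive scheme improves on their best questionnaire. For other distributions with the same second moments the bound can only be smaller. It can be far smaller, even with one covariate, a constant effect, and an independent error.

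We also give a finite-budget version. If prior knowledge is described by a convex set of distributions on a finite set, then learning from some units how to survey others improves the worst-case mean squared error (MSE) by at most a universal constant.

Section II describes the problem and Section III derives the bound. Section IV gives a procedure that attains it. Section V treats single questionnaires and Section VI finite budgets. Section VII discusses the literature, and Section VIII concludes. Proofs are in the Appendix.

\section{Data Collection Problem}

Each unit has a record $Z=(X,O_0,O_1)$ in a Euclidean space. The vector $X$ contains the baseline covariates. The vector $O_d$ contains everything that could be measured after assignment to arm $d$, including the outcome $Y_d$. Records are i.i.d.\ with law $P$. We write $\Delta:=Y_1-Y_0$, and the target is $\beta=\beta(P):=E\Delta$.

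The coordinates of $Z$ are partitioned into \emph{items}, each contained in $X$, $O_0$ or $O_1$. A \emph{path} $s$ is a sequence of distinct items that does not involve both arms. Asking for an item of $O_d$ assigns the unit to arm $d$. Following $s$ reveals the answers $Z_s$ at a total price $c(s)$. The available paths form the \emph{menu} $\cS$.

\begin{ass}\label{a1}
(i) The menu contains every initial segment of its paths. The price is zero for the empty path, positive otherwise, and does not fall when a path is extended. (ii) For each $d$ the menu contains a complete path $s^d$, which reveals $(X,O_d)$. (iii) $EY_d^2<\infty$ for both $d$, $O_0$ and $O_1$ are independent given $X$, and $\Var(\Delta)>0$.
\end{ass}

Let $c_{\min}$ and $c_{\max}$ be the lowest and highest prices of nonempty paths.

A \emph{procedure} works in steps. At each step it uses a random seed and all answers obtained so far. It either extends the path of one unit, new or old, by one item, or stops and reports an estimate or a test decision. The number of steps is bounded by some constant. The procedure \emph{has budget} $B$ if its total cost never exceeds $B$.

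A \emph{protocol} $p$ is a rule for interviewing one unit that asks at least one item. Let $p_s$ be the probability, given $Z$, that the interview ends at $s$. This is a function of $Z_s$. Sums over $s$ run over the nonempty paths of the menu. The expected price is $C_p:=\sum_s c(s)Ep_s$.

A \emph{score} $\psi$ takes the value $\psi_s(Z_s)$ when the interview ends at $s$, so that $E\psi^2=\sum_sE[p_s\psi_s^2]$. It is \emph{unbiased} if
\begin{equation}\label{unb}
\sum_s p_s\psi_s=\Delta-\beta\qquad P\text{-almost surely}.
\end{equation}
Interviewing $B/C_p$ units and averaging $\beta+\psi$ gives variance $C_pE\psi^2/B$. This suggests the benchmark
\begin{equation}\label{primal}
V(P):=\inf\{C_p\,E\psi^2:\ p\text{ a protocol},\ \psi\text{ unbiased for }p\}.
\end{equation}

\subsection{Discussion}

\paragraph{Scope of the Menu.} Prices can include a fixed cost per contact, differ across arms, and be non-additive. The menu records timing restrictions, such as whether covariates can still be retrieved after the outcome is known. The vector $O_d$ can hold surrogates or the repeated measurements studied by McKenzie (2012), and a unit can be a cluster. Complete paths may be arbitrarily expensive. Costs that are incurred only once are taken to be deducted from $B$.

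\paragraph{Stratification and Re-randomization.} A procedure can survey many units first and then assign them jointly. Stratification, matching and re-randomization are therefore covered.

\paragraph{The Joint Law of the Two Arms.} The conditional independence in Assumption~\ref{a1}(iii) is a normalization. The distribution of the data and the value of $\beta$ depend only on the laws of $(X,O_0)$ and $(X,O_1)$. Every such pair is generated by a conditionally independent $P$.

\section{The Efficiency Bound}

For $h\in L^2(P)$ let $h_s:=E[h\mid Z_s]$ and $I_p(h):=\sum_sE[p_sh_s^2]$. If $h$ is bounded with mean zero, then $P_t:=(1+th)P$ is a distribution for small $t$. It satisfies $\beta(P_t)=\beta+tE[\Delta h]$, and $I_p(h)$ is the Fisher information about $t$ in one interview, at $t=0$.

We call $h$ \emph{admissible} if $Eh=0$ and $I_p(h)\le C_p$ for every protocol $p$. In words, no way of interviewing earns more than one unit of information per dollar. To check this, define backward along the menu
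\begin{equation}\label{dp}
U_s:=\max\Big\{h_s^2,\ \max_{s'}\big(E[U_{s'}\mid Z_s]-c(s')+c(s)\big)\Big\},
\end{equation}
where $s'$ ranges over the one-item extensions of $s$. For mean-zero $h$, backward induction gives $U_\emptyset=\max\{0,\sup_p(I_p(h)-C_p)\}$, with the supremum attained by a deterministic protocol. Thus $h$ is admissible exactly when $Eh=0$ and $U_\emptyset=0$.

\begin{theorem}\label{t1}
Under Assumption~\ref{a1}, the infimum in \eqref{primal} is attained, $0<V(P)<\infty$, and
\begin{equation}\label{dual}
V(P)=\sup\{(E[\Delta h])^2:\ Eh=0,\ U_\emptyset=0\}.
\end{equation}
The supremum is unchanged if $h$ is required to be bounded.
\end{theorem}

The program \eqref{primal} treats all units alike and uses only sample averages. The next theorem shows that nothing is lost by this restriction. Let $\Phi$ be the standard normal distribution function, $z_\alpha$ its $\alpha$-quantile, and $\xi\sim N(0,1)$.

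\begin{theorem}\label{t2}
Suppose Assumption~\ref{a1} holds.
\begin{enumerate}
\item[(i)] Fix $B>0$. Consider the procedures whose expected cost under $P$ is at most $B$ and whose estimator is unbiased under every law with finite second outcome moments. The infimum of their variances under $P$ is exactly $V(P)/B$.
\end{enumerate}
For every $\epsilon>0$ there is a bounded mean-zero $h$ with $E[\Delta h]=\sqrt v$ and $v>\max\{0,V(P)-\epsilon\}$ such that the following holds for every sequence of procedures with budgets $B\to\infty$.
\begin{enumerate}
\item[(ii)] For every continuous $\ell\ge0$ that is a nondecreasing function of $|x|$,
\[
\lim_{K\to\infty}\liminf_{B\to\infty}\sup_{|t|\le K/\sqrt B}E_{P_t}\,\ell\big(\sqrt B(\hat\beta-\beta(P_t))\big)\ \ge\ E\,\ell(\sqrt v\,\xi).
\]
\item[(iii)] If a test has limiting rejection probability at most $\alpha$ under $P$, then its limiting power against the $P_t$ with $\beta(P_t)=\beta+\delta/\sqrt B$, $\delta>0$, is at most $\Phi(\delta/\sqrt v-z_{1-\alpha})$.
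\end{enumerate}
\end{theorem}

\begin{remark}
Suppose $h$ attains \eqref{dual}. Equality in \eqref{weak} below shows that every optimal protocol solves the stopping problem \eqref{dp}, and that its score is proportional to $h_s$. An item is asked only if its expected contribution to $h_s^2$, together with the option value of later questions, covers its price. This is the general form of the rule equating marginal benefit and marginal cost, which CLW derive for orthogonal covariates.
\end{remark}

\begin{remark}
Suppose $\Delta-\beta=\sum_kf_k$, where $f_k$ is a function of the answers on a path $s_k$. An admissible $h$ has $Eh_{s_k}^2\le c(s_k)$. So \eqref{dual} and the Cauchy--Schwarz inequality give
\begin{equation}\label{tri}
\sqrt{V(P)}\le\sum_k\sqrt{c(s_k)\,Ef_k^2}.
\end{equation}
\end{remark}

\begin{remark}
The familiar Neyman allocation is a special case. Let $X$ be a single item that must be bought first, at price $c_X$, and let $Y_d$ cost a further $c_d$. Write $\varepsilon_d:=Y_d-E[Y_d|X]$, $\sigma_d^2(X):=\Var(Y_d|X)>0$, $\tau:=E[\Delta|X]$ and $\sigma_\tau^2:=\Var(\tau)>0$. The function
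\[
h=\sqrt{c_X}\,(\tau-\beta)/\sigma_\tau+\sqrt{c_1}\,\varepsilon_1/\sigma_1(X)-\sqrt{c_0}\,\varepsilon_0/\sigma_0(X)
\]
has $I_p(h)=C_p$ for every $p$. Hence $\sqrt{V}\ge\sqrt{c_X}\,\sigma_\tau+\sum_d\sqrt{c_d}\,E\sigma_d(X)$. Enrolling a unit in arm $d$ with probability $\sigma_d(X)\sqrt{c_X/c_d}/\sigma_\tau$ gives equality, provided these probabilities sum to at most one.
\end{remark}

\section{A Procedure That Attains the Bound}

The solution of \eqref{primal} depends on $P$, and its score need not be unbiased under other laws. We first replace it by designs that are unbiased whatever the population. Let $\cS_1$ be the paths that contain an item of $O_1$, and $\cS_0$ the other nonempty paths. Anything observed on a path in $\cS_d$ is a function of $(X,O_d)$.

Call a function \emph{simple} if it is a finite rational combination of indicators of boxes with rational or infinite corners. A \emph{candidate} has three ingredients. The first is a protocol in which, at each path, the available actions have probabilities proportional to strictly positive simple functions of the answers. The others are simple functions $\phi_s(Z_s)$ and a simple function $g(X)$. Define
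\[
\rho_1:=Y_1-g-\sum_{s\in\cS_1}p_s\phi_s,\qquad
\rho_0:=g-Y_0-\sum_{s\in\cS_0}p_s\phi_s .
\]
Set $\Psi_s:=\phi_s+\rho_d/p_s$ if $s=s^d$, and $\Psi_s:=\phi_s$ otherwise. The complete interviews thus correct any error in the $\phi_s$, and
\begin{equation}\label{ident}
\sum_sp_s\Psi_s=Y_1-Y_0\qquad\text{for every value of }Z.
\end{equation}

There are countably many candidates, which we number $k=1,2,\dots$. Each has a known constant $L_k$ such that $|\Psi_s|\le L_k(1+|Y_d|)$ for $s\in\cS_d$. Let $C_k$ be its expected price and $v_k:=\Var(\Psi)$.

\begin{lemma}\label{l1}
Under Assumption~\ref{a1}, $\inf_kC_kv_k=V(P)$.
\end{lemma}

For large $B$ the procedure is as follows. Let $K_B$ be the largest $K\le\log B$ such that $L_1,\dots,L_K\le\log B$.

\begin{description}
\item[Step 1. Pilot.] Interview $N:=\lfloor\sqrt B\rfloor$ units on each complete path. Let $\bar\beta$ be the difference in mean outcomes and $\hat E_d$ the sample average in arm $d$.
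\item[Step 2. Selection.] For each $k\le K_B$ compute
\[
\hat C_k:=\max\Big\{c_{\min},\sum_d\hat E_d\sum_{s\in\cS_d}p_sc(s)\Big\},\qquad
\hat v_k:=\sum_d\hat E_d\sum_{s\in\cS_d}p_s\Psi_s^2-\bar\beta^2 .
\]
Let $\hat k$ minimize $\hat C_k\hat v_k$, and call the minimum $\hat V$.
\item[Step 3. Experiment.] Apply protocol $\hat k$ independently to $n:=\lfloor(B-B^{15/16})/\hat C_{\hat k}\rfloor$ new units. If less than $c_{\max}$ remains before some interview, abort and report zero.
\item[Step 4. Estimation.] Report the average $\hat\beta$ of $\Psi$ over these $n$ units, with standard error $(\hat V/B)^{1/2}$.
\end{description}

\begin{theorem}\label{t3}
This procedure has budget $B$. For every $P$ that satisfies Assumption~\ref{a1} and $EY_0^4+EY_1^4<\infty$,
\[
\sqrt B(\hat\beta-\beta)\to_d N(0,V(P)),\qquad B\,E(\hat\beta-\beta)^2\to V(P),\qquad \hat V\to_pV(P).
\]
The same limits hold under $P_{t_B}$, with $\beta(P_{t_B})$ in place of $\beta$, for every bounded mean-zero $h$ and every sequence $t_B=O(B^{-1/2})$.
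\end{theorem}

The estimator therefore attains the bound of Theorem~\ref{t2}(ii) for squared error and for bounded losses. Its t-test has limiting power $\Phi(\delta/\sqrt{V(P)}-z_{1-\alpha})$ in every direction, which matches Theorem~\ref{t2}(iii). For a fixed menu, pre-experimental data have no first-order value.

\section{When Is a Single Questionnaire Optimal?}

We now return to the setting of CLW.

\begin{ass}\label{a2}
The items are $M$ scalar covariates and the two outcomes. For each set $S$ of covariates and each $d$, the menu contains a path consisting of $S$ and $Y_d$, and all such paths cost $c(S)$. The vectors $(X,Y_0)$ and $(X,Y_1)$ have the same positive definite covariance matrix.
\end{ass}

Equality of the covariance matrices is their homoskedasticity condition. Let $\sigma^2(S)$ be the residual variance in the linear regression of $Y_d$ on a constant and $X_S$. With $B/c(S)$ units split equally between the arms, their minimized criterion is $\Vf/B$, where
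\[
\Vf:=4\min_Sc(S)\,\sigma^2(S).
\]

\begin{theorem}\label{t4}
Suppose Assumptions~\ref{a1} and \ref{a2} hold.
\begin{enumerate}
\item[(i)] $V(P)\le\Vf$.
\item[(ii)] If $(X,Y_0)$ and $(X,Y_1)$ are normal, then $V(P)=\Vf$. Moreover, fix any $B$ and let the two outcome means be unknown. Every procedure whose expected cost is at most $B$ for all values of these means has worst-case MSE at least $\Vf/B$.
\end{enumerate}
Now let $M=1$, with prices $F:=c(\emptyset)$ for the outcome alone and $G:=c(\{1\})>F$. Let $(X,Y_1-\beta)$ have the same law as $(X,Y_0)$, and let $E[Y_0|X]$ be linear with residual $\varepsilon$.
\begin{enumerate}
\item[(iii)] Suppose the two questionnaires tie, so that $F\Var(Y_0)=G\Var(\varepsilon)$. If $E[\varepsilon|Y_0]$ is not linear in $Y_0$, then $V(P)<\Vf$.
\item[(iv)] For any $F<G$ there are such laws, with $\varepsilon$ independent of $X$, along which $\limsup V(P)/\Vf\le F/G$.
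\end{enumerate}
\end{theorem}

By (i) and (ii), $\Vf$ is the maximum of the bound over all populations with the given second moments. It is therefore the right criterion for a researcher who will use only those moments.

Parts (iii) and (iv) show what this leaves unused. In the example behind (iv), the covariate explains most outcomes, but the error is occasionally very large. Many cheap interviews count the large outcomes, while a few expensive ones handle the rest. If the covariate raises the price tenfold and one percent of outcomes are outliers, the example matches the precision of the best single questionnaire with 42 percent of its budget.

\begin{remark}
Branching can beat every mixture of fixed questionnaires by an unbounded factor. Let $Y_d=\beta d+X_A+\varepsilon_d$, where $A$ is uniform on $\{1,\dots,m\}$, $X_j\sim N(0,1)$ and $\varepsilon_d\sim N(0,1/m)$, all independent. Let every item cost one. Asking for $A$, $X_A$ and an outcome gives $V\le12/m$. Now take $h=m(\varepsilon_1-\varepsilon_0)$. A fixed path with an outcome and $k$ of the $X_j$ has $Eh_s^2\le k+1\le c(s)$, and a path without an outcome has $h_s=0$. Since $E[\Delta h]=2$, the argument in \eqref{weak} gives $C_pE\psi^2\ge4$ for every mixture of fixed paths.
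\end{remark}

\section{Finite Budgets}

Theorem~\ref{t3} holds the menu fixed as the budget grows. We now give a result that is uniform in both. Let $Z$ take finitely many values, and let the researcher know that its law lies in a compact convex set $\cP$. Bounds on moments, monotone treatment response, and bounds on the bias of a cheap proxy all lead to such sets. We need only Assumption~\ref{a1}(i), so $\beta$ need not be identified. This is the kind of situation studied by Dominitz and Manski (2017).

Let $R(B)$ be the minimax MSE over $\cP$ among procedures whose expected cost is at most $B$ under every $P\in\cP$. Call a procedure \emph{static} if it chooses each unit's protocol before seeing any data, and reports a constant plus a sum of functions of individual interviews. Let $R_0(B)$ be the minimax MSE among static procedures under the same constraint. The analogue of \eqref{dual} is
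\[
\omega(B):=\sup\big\{E_P[\Delta h]:\ (1\pm h)P\in\cP,\ \sqrt B\,h\text{ is admissible under }P\big\}.
\]

\begin{theorem}\label{t5}
For every menu, every compact convex $\cP$, and every $B>0$,
\[
\tfrac1{15}\,\omega(B)^2\le R(B)\le R_0(B)\le4\,\omega(B)^2 .
\]
\end{theorem}

The constants do not depend on the number of covariates, the size of the support, or the prices. In convex models, branching within an interview can be worth an unbounded factor, but adapting across interviews is worth at most a factor of 60. Convexity excludes knowledge such as ``only a few covariates matter, but we do not know which.''

\section{Relation to the Existing Literature}

Hahn (1998) derives the bound for a given propensity score, and Hahn, Hirano and Karlan (2011) optimize it in two stages. Armstrong (2022) is closest to Theorem~\ref{t2}. He shows that adaptive assignment and covariate-based sampling of outcomes cannot improve on the optimized bound when the covariates are observed. Our use of a martingale expansion, and of extra observations to fix the information, follows his approach. Cytrynbaum (2021) studies optimal sampling and assignment with heterogeneous costs.

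Optimal sampling probabilities for a prescribed sequence of measurements have been obtained by Gilbert, Yu and Rotnitzky (2014), Ao, Chen and Simchi-Levi (2024), and Mareis and Drton (2026), among others. The theory for a given missingness mechanism is due to Robins, Rotnitzky and Zhao (1994). Our protocols are the sequential mechanisms of Robins and Gill (1997), and include the split questionnaires of Raghunathan and Grizzle (1995). Here the content and order of the measurements are themselves optimized.

Gupta, Lipton and Childers (2021) learn the best mixture of a given list of data sources for given moment conditions. Husar and Volfovsky (2026) choose costly covariates batch by batch with Thompson sampling, and bound the Bayes risk of that choice. We are not aware of an earlier bound that covers all measurement rules and all estimators, or of a procedure that attains one.

Theorem~\ref{t1} is a nonparametric, sequential counterpart of the theorem of Elfving (1952). Finite-dimensional versions for vector observations appear in Sagnol (2011) and Schaden and Ullmann (2020). We obtain convexity from the sequence form of a decision tree (von Stengel, 1996).

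Theorem~\ref{t5} builds on the moduli of continuity and minimax arguments of Donoho and Liu (1991), Juditsky and Nemirovski (2009), and Polyanskiy and Wu (2019), who treat a given sampling scheme. Foster, Kakade, Qian and Rakhlin (2021) develop related quantities for interactive problems. The additional step here is that the Lagrange multipliers of the information constraints form a design that is affordable throughout $\cP$.

\section{Concluding Remarks}

The value of a data collection budget is given by \eqref{dual}. It can be attained with no prior information, and the single questionnaire of CLW is its solution in the least favorable, normal case.

Two limitations should be kept in view. First, Theorem~\ref{t3} establishes attainability but gives no rate. Its enumeration of candidates is a proof device, and a practical version would solve the convex program in the proof of Theorem~\ref{t1} over a chosen class of functions. Second, the recursion \eqref{dp} can be exponentially large in the number of items. Some such difficulty is unavoidable, since by Theorem~\ref{t4}(ii) the problem contains best subset selection, which is NP-hard (Natarajan, 1995). The budget needed to approach $V(P)$ when the menu grows with $B$ remains open.

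\appendix
\section*{Appendix: Proofs}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We use two standard results.

\emph{The van Trees inequality} (Gill and Levit, 1995). Let the data have a density that is absolutely continuous in $t$, with mean-zero score and Fisher information $i(t)$. Let the prior density $q$ be absolutely continuous and vanish at the ends of a bounded interval. Then every estimator of $a+bt$ has Bayes MSE at least $b^2/(\int iq+\int q'^2/q)$.

\emph{Local asymptotic normality.} Suppose experiments $Q_{B,t}$ satisfy, for each real $t$,
\begin{equation}\label{lan}
\log\frac{dQ_{B,t}}{dQ_{B,0}}=tW_B-\frac{t^2}2+o_p(1),\qquad W_B\to_dN(0,1),
\end{equation}
under $Q_{B,0}$, and let the target be $\beta+t\sqrt{v/B}$. Then the risk bound in Theorem~\ref{t2}(ii) holds for these experiments (van der Vaart and Wellner, 1996, Theorem 3.11.5). The power bound $\Phi(t-z_{1-\alpha})$ follows from the Neyman--Pearson lemma and Le Cam's third lemma.

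\begin{proof}[Proof of Theorem~\ref{t1}]
Let $V^*$ be the supremum in \eqref{dual}, and put $\|h\|_*:=\sup_p(I_p(h)/C_p)^{1/2}$. Since $p_s$ is a function of $Z_s$, the conditional mean of $h$ given an interview ending at $s$ is $h_s$. Hence $I_p(h)\le Eh^2$, and $\|\cdot\|_*$ is a seminorm bounded by $c_{\min}^{-1/2}$ times the $L^2$ norm. Truncating, centering and rescaling an admissible $h$ therefore shows that bounded functions suffice in \eqref{dual}.

A small multiple of $\Delta-\beta$ is admissible, so $V^*>0$. The argument for \eqref{tri}, applied to the two complete paths, gives $V^*<\infty$. If $\psi$ is unbiased and $h$ is admissible, then
\begin{equation}\label{weak}
(E[\Delta h])^2=\Big(\sum_sE[p_s\psi_sh_s]\Big)^2\le E\psi^2\,I_p(h)\le C_p\,E\psi^2 .
\end{equation}
Thus $V^*\le V(P)$.

For the converse, let $\mathcal X$ consist of the arrays $x_s=\nu p_s$, where $p$ is a protocol, $\nu\ge0$ and $\nu C_p\le1$. Let $r_s$ be the sum of $x_{s'}$ over all $s'$ that begin with $s$, including $s$ itself. Up to null sets, $\mathcal X$ is described by three conditions:
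\begin{enumerate}
\item[(a)] $x_s\ge0$ is a function of $Z_s$;
\item[(b)] $r_s$ is a function of the answers that precede the last item of $s$;
\item[(c)] $\sum_sc(s)Ex_s\le1$.
\end{enumerate}
These conditions are clearly necessary. Conversely, given such an array, $\nu:=\sum_sx_s$ is constant by (b). If $\nu>0$, put $r_\emptyset:=\nu$ and move from $s$ to a one-item extension $s'$ with probability $r_{s'}/r_s$. This protocol has $\nu p_s=x_s$. So $\mathcal X$ is convex and closed in $L^2$, and $x_s\le\nu\le1/c_{\min}$.

Consider the pairs $(x,u)$ such that $x\in\mathcal X$, each $u_s$ is a function of $Z_s$, and $\sum_sE[u_s^2/x_s]\le1$. Here $0/0=0$, and $u^2/0=\infty$ for $u\ne0$. The map $(x,u)\mapsto u^2/x$ is convex and lower semicontinuous. So the set of pairs is convex, and it is closed in $L^2$ by Fatou's lemma. It is bounded because $Eu_s^2\le1/c_{\min}$, and hence it is weakly compact. Its image $\mathcal K$ under $(x,u)\mapsto\sum_su_s$ is therefore convex and closed. By the Cauchy--Schwarz inequality, with equality for $u_s\propto x_sh_s$,
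\[
\sup_{f\in\mathcal K}E[fh]=\sup_{x\in\mathcal X}\Big(\sum_sE[x_sh_s^2]\Big)^{1/2}=\|h\|_*\qquad\text{for all }h\in L^2 .
\]

We have $I_p(h)=I_p(h-Eh)+(Eh)^2$. By homogeneity and the definition of $V^*$,
\[
E[(\Delta-\beta)h]\le\sqrt{V^*}\,\|h-Eh\|_*\le\sqrt{V^*}\,\|h\|_* .
\]
The separation theorem now gives $\Delta-\beta=\sqrt{V^*}\sum_su_s$ for some pair $(x,u)$. Write $x=\nu p$, where $\nu>0$ because $\Var(\Delta)>0$. The score $\psi_s:=\sqrt{V^*}\,u_s/p_s$ is unbiased, and $E\psi^2\le V^*\nu\le V^*/C_p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l1}]
By \eqref{ident}, $\Psi-\beta$ is an unbiased score, so $C_kv_k\ge V(P)$.

Let $(p^*,\psi^*)$ solve \eqref{primal}. With probability $\epsilon$, replace $p^*$ by the protocol that picks uniformly among the available actions. Call the mixture $p^\circ$. All $p_s^\circ$ are bounded away from zero, and so are its action probabilities. The score $\psi^\circ_s:=p_s^*\psi_s^*/p_s^\circ$ is unbiased and satisfies $E(\psi^\circ)^2\le E(\psi^*)^2/(1-\epsilon)$. Also $C_{p^\circ}\le C_{p^*}+\epsilon c_{\max}$. It thus suffices to approximate $p^\circ$ and $\Psi^\circ:=\psi^\circ+\beta$ by candidates.

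Equation \eqref{unb} gives, almost surely,
\[
Y_1-\sum_{s\in\cS_1}p^\circ_s\Psi^\circ_s=Y_0+\sum_{s\in\cS_0}p^\circ_s\Psi^\circ_s .
\]
The two sides are independent given $X$. Being equal, they have zero conditional variance, so both equal some $g^\circ(X)\in L^2$.

Simple functions are dense in $L^2$ under every law. Choose candidates whose action probabilities converge in probability to those of $p^\circ$ and stay above a fixed positive number, with $\phi_s\to\Psi_s^\circ$ and $g\to g^\circ$ in $L^2$. Then $p_s\to p_s^\circ$ in probability, and the $p_s$ are bounded above and away from zero. It follows that $\rho_0,\rho_1\to0$ and $\Psi_s\to\Psi_s^\circ$ in $L^2$. Hence the prices and variances converge.
\end{proof}

The lower bounds rest on the next lemma, which holds for any law $P$ of the record. Let $s_i$ be the path of unit $i$, and let $h_i$ be $h_{s_i}$ evaluated at that unit's answers. Units not yet contacted have $h_i=0$.

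\begin{lemma}\label{l2}
Fix a procedure and an admissible $h$. At termination:
\begin{enumerate}
\item[(a)] if $1+th\ge0$, the likelihood ratio of the data under $P_t$ to $P$ is $\prod_i(1+th_i)$;
\item[(b)] $E(\sum_ih_i)^2=E\sum_ih_i^2\le E\sum_ic(s_i)$;
\item[(c)] if $h$ is bounded and the procedure has budget $B$, then $\sum_ih_i^2\le B+O_p(\sqrt B)$ and $\sum_ih_i^2=Q+O_p(\sqrt B)$, where $Q$ is the sum over steps of the conditional variances of the increments of $\sum_ih_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed seed, whether the procedure has taken a given sequence of steps is determined by the answers revealed in those steps. So, given the history, the records are independent, and record $i$ has law $P$ conditioned on its own answers. Taking the conditional expectation of $\prod_i(1+th(Z_i))$ proves (a).

It also follows that each $h_i$, evaluated at the current path, is a martingale in the step number. A step changes only one of them, so $h_ih_j$ is a martingale for $i\ne j$. This gives the equality in (b). By \eqref{dp} and $U_\emptyset=0$, the process
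\[
\Gamma:=\sum_i\{U_{s_i}-c(s_i)\}
\]
is a supermartingale that starts at zero. Since $U_s\ge h_s^2$,
\begin{equation}\label{gam}
\sum_ih_i^2\le\Gamma+\sum_ic(s_i).
\end{equation}
Taking expectations completes (b).

In case (c) there are at most $B/c_{\min}$ units, hence $O(B)$ steps, and all increments are bounded. The process $\Gamma$ is at most the martingale part of its Doob decomposition, which has variance $O(B)$. With \eqref{gam}, this proves the first claim. The second holds because $\sum_ih_i^2-Q$ is a martingale with bounded increments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Take a bounded admissible $h$ with $E[\Delta h]=\sqrt v>0$. By Theorem~\ref{t1}, $v$ can be arbitrarily close to $V(P)$.

(i) Let $\hat\beta$ be unbiased with finite variance. By Lemma~\ref{l2}(a), $E[\hat\beta\prod_i(1+th_i)]=\beta+t\sqrt v$ for small $t$. The left side is a polynomial in $t$, so $E[\hat\beta\sum_ih_i]=\sqrt v$. As $E\sum_ih_i=0$, Lemma~\ref{l2}(b) and the Cauchy--Schwarz inequality give $\Var(\hat\beta)\ge v/B$.

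Conversely, fix a candidate $k$ and put $n:=B/C_k$. Interview each of $\lceil n\rceil$ units with probability $n/\lceil n\rceil$, and report $\beta(P)+n^{-1}\sum_i(\Psi_i-\beta(P))$. By \eqref{ident} this is unbiased under every law. Under $P$ its expected cost is $B$ and its variance is $C_kv_k/B$. Now apply Lemma~\ref{l1}.

(ii) and (iii). By Lemma~\ref{l2}(a), the log likelihood ratio of $P_{t/\sqrt B}$ to $P$ is
\[
\frac t{\sqrt B}\sum_ih_i-\frac{t^2}{2B}\sum_ih_i^2+O(B^{-1/2}).
\]
After the procedure stops, give it $m:=\lfloor(B-Q)_+\rfloor$ further independent observations $\xi_j\sim N(t/\sqrt B,1)$. The number $m$ is a function of the data. The procedure may ignore these observations, so it suffices to prove the bounds for the enlarged experiment.

By Lemma~\ref{l2}(c), both $Q+m$ and $\sum_ih_i^2+m$ equal $B+O_p(\sqrt B)$. Under $P$, the statistic $W_B:=B^{-1/2}(\sum_ih_i+\sum_{j\le m}\xi_j)$ is a martingale whose conditional variances sum to $(Q+m)/B\to_p1$. Before scaling, its $O(B)$ increments are bounded or standard normal, so the Lindeberg condition holds. The martingale central limit theorem gives $W_B\to_dN(0,1)$. Hence \eqref{lan} holds, and both claims follow, with $t=\delta/\sqrt v$ in (iii).
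\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
The abort rule enforces the budget. We work under $P_{t_B}$, which includes the case $t_B=0$, and let $\beta$, $C_k$ and $v_k$ refer to this law. Its density with respect to $P$ is uniformly $1+O(B^{-1/2})$. So $C_k$ and $v_k=\min_aE(\Psi-a)^2$ differ from their values under $P$ by factors $1+O(B^{-1/2})$, uniformly in $k$. Since $K_B\to\infty$, Lemma~\ref{l1} gives
\begin{equation}\label{best}
\min_{k\le K_B}C_kv_k\to V(P).
\end{equation}

For $k\le K_B$ we have $v_k=O(\log^2B)$ and $E\Psi^4=O(\log^4B)$. Let $\mathcal E$ be the event that $|\hat C_k-C_k|$ and $|\hat v_k-v_k|$ are at most $B^{-1/8}$ for all $k\le K_B$. Chebyshev's inequality and a union bound give $\Pr(\mathcal E^c)=O(B^{-1/4}\log^5B)$. On $\mathcal E$, both $\hat C_k\hat v_k$ and $\hat C_kv_k$ are within $O(B^{-1/8}\log^2B)$ of $C_kv_k$. By \eqref{best}, $\hat V$ and $\hat C_{\hat k}v_{\hat k}$ therefore converge to $V(P)$ uniformly on $\mathcal E$. Off $\mathcal E$, we have $\hat C_{\hat k}v_{\hat k}=O(\log^2B)$, because $\hat C_k\le2c_{\max}$.

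Let $\tilde\beta$ be the average that Step 4 would report without the abort rule. Given the pilot, it is a mean of $n$ i.i.d.\ terms with expectation $\beta$, by \eqref{ident}, and $n$ is of order $B$. The conditional variance of $\sqrt B(\tilde\beta-\beta)$ is $\hat C_{\hat k}v_{\hat k}(1+o(1))$. Hence $BE(\tilde\beta-\beta)^2\to V(P)$. On $\mathcal E$ the variance $v_{\hat k}$ is bounded away from zero, and the fourth moment bound gives Lyapunov's condition. So $\sqrt B(\tilde\beta-\beta)\to_dN(0,V(P))$.

It remains to control aborts. Prices are bounded. By Hoeffding's inequality, $\hat C_k\ge C_k-B^{-1/8}$ for all $k\le K_B$, except with probability $\exp(-\kappa B^{1/4})$ for some $\kappa>0$. In that case the expected cost of Step 3 is $nC_{\hat k}\le B-B^{15/16}/2$ for large $B$. The pilot costs $O(\sqrt B)$. A second use of Hoeffding's inequality shows that the abort probability falls faster than any power of $B$. Since $\hat\beta=\tilde\beta$ otherwise, and $E(\tilde\beta-\beta)^4=O(\log^4B)$, the limits carry over to $\hat\beta$.
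\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
(i) The two arms have the same regression slopes on $X_S$. So $\Delta-\beta$ is the difference of the two regression residuals, each with variance $\sigma^2(S)$. Apply \eqref{tri} and minimize over $S$.

(ii) By Assumption~\ref{a1}(iii), $Z$ is jointly normal. Let $\varepsilon_d:=Y_d-E[Y_d|X]$, with variance $\bar\sigma^2$, and take $h:=\varepsilon_1-\varepsilon_0$. Put $w(s):=Eh_s^2$. If $s$ contains no outcome, then $w(s)=0$. If $s$ consists of $S$ and $Y_d$, then
\[
h_s=\pm\frac{\bar\sigma^2}{\sigma^2(S)}\big(Y_d-E[Y_d|X_S]\big),\qquad w(s)=\frac{\bar\sigma^4}{\sigma^2(S)} .
\]
In both cases $w(s)\le4\bar\sigma^4c(s)/\Vf$.

Conditional variances of normal variables are constant, so $E[h_{s'}^2|Z_s]=h_s^2+w(s')-w(s)$ for every extension $s'$. Thus $h_s^2-w(s)$ is a martingale along any protocol, and
\[
I_p(h)=\sum_sw(s)Ep_s\le4\bar\sigma^4C_p/\Vf .
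\]
So $h\sqrt{\Vf}/(2\bar\sigma^2)$ is admissible. As $E[\Delta h]=2\bar\sigma^2$, we get $V(P)\ge\Vf$.

Next shift $Y_1$ by $t$ and $Y_0$ by $-t$, which shifts $\beta$ by $2t$. Given the seed, the density of the data is a product of normal densities of the answers, times a factor that does not depend on $t$. Its score is $\sum_ih_i/\bar\sigma^2$, with $h$ computed under the shifted law. By Lemma~\ref{l2}(b) the Fisher information is at most $4B/\Vf$ at every $t$. The van Trees inequality with increasingly diffuse priors gives the bound $\Vf/B$.

In the remaining parts $\Delta-\beta=\varepsilon_1-\varepsilon_0$, and we decompose the two residuals in the same way. Let $\|\cdot\|$ be the $L^2$ norm. For any function $f$ of $Y_0$, \eqref{tri} gives
\begin{equation}\label{split}
\sqrt{V(P)}\le2\sqrt F\,\|f\|+2\sqrt G\,\|\varepsilon-f\| .
\end{equation}

(iii) Let $f=tg$ with $g:=E[\varepsilon|Y_0]$. At $t=0$ the right side of \eqref{split} equals $\sqrt{\Vf}$. Its right derivative is $2\|g\|(\sqrt F-\sqrt G\,\|g\|/\|\varepsilon\|)$. The linear projection of $g$ on $Y_0$ has variance $\|\varepsilon\|^4/\Var(Y_0)=\|\varepsilon\|^2F/G$. If $g$ is not linear, then $\|g\|^2$ is strictly larger than this, and the derivative is negative.

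(iv) Let $X=\pm a$ with equal probabilities, where $a^2=G/F$. Independently, let $\varepsilon=\pm\eta^{-1/2}$ with probability $\eta/2$ each, and $\varepsilon=0$ otherwise. Set $Y_0=X+\varepsilon$. Then $\Vf=4\min\{F+G,G\}=4G$.

If $\eta^{-1/2}>3a$, then $\varepsilon\neq0$ exactly when $|Y_0|>2a$. For $f:=Y_0\mathbf 1\{|Y_0|>2a\}$ we have $\|f\|^2=1+\eta a^2$ and $\|\varepsilon-f\|^2=\eta a^2$. So \eqref{split} gives
\[
V(P)\le4\Big(\sqrt{F(1+\eta a^2)}+a\sqrt{G\eta}\Big)^2,
\]
which tends to $4F$ as $\eta\to0$. For $G=10F$ and $\eta=0.01$, the bound is below $0.42\,\Vf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t5}]
Write $\mu=hP$ and $\mu(f)=\sum_z\mu(z)f(z)$. The set $\mathcal D:=\{(P,\mu):P\pm\mu\in\cP\}$ is compact and convex, and $|\mu|\le P$ on it. There are finitely many deterministic protocols, and by \eqref{dp} only these need be checked for admissibility. Each partitions the values of $Z$ into cells $A$. The function $I_p(P,\mu)=\sum_A\mu(A)^2/P(A)$ is continuous and convex on $\mathcal D$, and $C_p(P)$ is linear. Thus
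\begin{equation}\label{omega}
\omega=\max\{\mu(\Delta):\ (P,\mu)\in\mathcal D,\ I_p(P,\mu)\le C_p(P)/B\text{ for all deterministic }p\}.
\end{equation}
For any $(P,\mu)\in\mathcal D$, a small multiple of $\mu$ is feasible. So if $\omega=0$, then $\beta$ is constant on $\cP$ and there is nothing to prove. Assume $\omega>0$.

\emph{Lower bound.} Let $(P,\mu)$ attain \eqref{omega}. For $|t|<1$ put $P_t:=P+t\mu\in\cP$, so that $\beta(P_t)=\beta(P)+t\omega$. Since $P_t\ge(1-|t|)P$,
\[
I_p(P_t,\mu)\le\frac{I_p(P,\mu)}{1-|t|}\le\frac{C_p(P)}{B(1-|t|)}\le\frac{C_p(P_t)}{B(1-|t|)^2}.
\]
So $\sqrt B(1-|t|)\,\mu/P_t$ is admissible under $P_t$. By Lemma~\ref{l2}(a) and (b), applied at $P_t$, every feasible procedure has Fisher information $i(t)\le(1-|t|)^{-2}$.

Take the prior $q(t)=\cos^2(\pi t/2)$ on $(-1,1)$. It satisfies $\int q'^2/q=\pi^2$ and $q(t)\le\pi^2(1-|t|)^2/4$, so $\int iq\le\pi^2/2$. The van Trees inequality gives $R(B)\ge\omega^2/(3\pi^2/2)\ge\omega^2/15$.

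\emph{The design.} The constraints in \eqref{omega} hold strictly at $\mu=0$. Hence there are Lagrange multipliers, which we write as $\omega n_p\ge0$, such that
\begin{equation}\label{lag}
\mu(\Delta)\le\omega+\omega\sum_pn_p\{I_p(P,\mu)-C_p(P)/B\}\qquad\text{on }\mathcal D .
\end{equation}
Setting $\mu=0$ gives $\sum_pn_pC_p(P)\le B$ for every $P\in\cP$. For each $p$ with $n_p>0$, take $\lceil n_p\rceil$ units and interview each by protocol $p$ with probability $n_p/\lceil n_p\rceil$. This static design meets the budget constraint.

\emph{The estimator.} Let $\psi_p$ be a function of the cells of $p$ with values in $[-2\omega,2\omega]$, and define
\[
\Lambda(\psi;P,\mu):=\mu(\Delta)-\sum_pn_p\Big\{\mu(\psi_p)-\frac{P(\psi_p^2)}{4\omega}\Big\}.
\]
This is convex in $\psi$ and linear in $(P,\mu)$. Its minimum over $\psi$ is attained at $\psi_p(A)=2\omega\mu(A)/P(A)$ and equals $\mu(\Delta)-\omega\sum_pn_pI_p(P,\mu)$. By \eqref{lag}, this is at most $\omega$. The minimax theorem therefore gives one $\psi$ with $\Lambda\le\omega$ on all of $\mathcal D$.

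Put $b(P):=\beta(P)-\sum_pn_pP(\psi_p)$ and $v(P):=\sum_pn_pP(\psi_p^2)$. For $P',P''\in\cP$, evaluate $\Lambda$ at $P=(P'+P'')/2$ and $\mu=(P'-P'')/2$. This yields
\[
\Big\{b(P')+\frac{v(P')}{4\omega}\Big\}+\Big\{-b(P'')+\frac{v(P'')}{4\omega}\Big\}\le2\omega .
\]
Let $a$ be half the difference between the maxima of the two brackets. Then $|b(P)-a|+v(P)/(4\omega)\le\omega$ on $\cP$.

Report $a$ plus the sum of $\psi_p$ over the interviews. This estimator has absolute bias $e:=|b(P)-a|\le\omega$ and variance at most $v(P)\le4\omega(\omega-e)$. Its MSE is at most $e^2+4\omega(\omega-e)\le4\omega^2$.
\end{proof}

\end{document}
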